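\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}

\title[Minimal fillings with infinitely many sheets]{Minimal fillings with infinitely many sheets for every non-Euclidean norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every non-Euclidean norm on $\R^n$, $n\ge3$, used as a surface energy, we construct a polyhedral cycle all of whose minimal fillings have infinitely many sheets at one vertex. In $\R^3$ the cycle bounds finitely many triangles with a common vertex. It follows that Euclidean norms are the only ones for which every conical boundary spans a minimizing cone. For the maximum norm this settles a question of Z\"ust in all dimensions: polyhedral $(m-1)$-cycles in $\ell^n_\infty$ always have polyhedral mass minimizing fillings if and only if $m=1$ or $m=n$.
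\end{abstract}
\maketitle

\section{Introduction}

Z\"ust~\cite[Question~1.2]{Z} asks whether every integral polyhedral $(m-1)$-cycle in $\ell^n_\infty=(\R^n,\|\cdot\|_\infty)$ bounds a polyhedral chain of least Ambrosio--Kirchheim mass~\cite{AK} among integral currents. For $m=1$ the cycle is assumed to have total coefficient zero. He proves this for $m=1$ and $m=n$, and he finds polyhedral minimizers for three polygons that arise in Gromov's filling area problem. We show that the answer is negative in all remaining dimensions, starting with surfaces in $\ell^3_\infty$.

\begin{Thm}\label{thm:max}
Let $1<m<n$. There is an integral polyhedral $(m-1)$-cycle in $\ell^n_\infty$ such that no mass minimizing integral filling is supported in an $m$-dimensional semialgebraic set. In particular, no such filling is polyhedral.
\end{Thm}

The cause is not the lack of smoothness or strict convexity of the maximum norm. Any norm $\varphi$ on $\R^n$ assigns to a hypersurface with unit normal $\nu$ the energy $\int\varphi(\nu)\,d\cH^{n-1}$, and mass in $\ell^n_\infty$ corresponds to $\varphi=\|\cdot\|_\infty$. A \emph{minimal filling} of a cycle is a filling of least energy, either among integral or among normal currents. We call $\varphi$ \emph{Euclidean} if it is induced by an inner product.

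\begin{Thm}\label{thm:sheets}
Let $n\ge3$ and let $\varphi$ be a non-Euclidean norm on $\R^n$. There is a finite sum of oriented $(n-1)$-simplices with common vertex $0$ whose boundary $S$ has the following property. The support of every minimal filling of $S$ meets almost every ray from $0$ in infinitely many points, accumulating at $0$.
\end{Thm}

The number of sheets grows at least logarithmically towards the vertex; see Theorem~\ref{thm:log}. The same estimate excludes tangent cones, and so it characterizes Euclidean norms by the behavior of their minimizers.

\begin{Thm}\label{thm:cones}
For a norm $\varphi$ on $\R^n$, $n\ge3$, the following are equivalent.
\begin{enumerate}
\item The norm $\varphi$ is Euclidean.
\item For every integral polyhedral cone $P$ of dimension $n-1$, there is a minimizing integral cone with boundary $\partial P$.
\end{enumerate}
\end{Thm}

These results cover the two classical families of anisotropic energies. If the unit ball of $\varphi$ is a polytope, the energy is crystalline; see Taylor~\cite{T1}. In~\cite{T2} she bounds the number of plane segments of a crystalline minimal surface in terms of its Euler characteristic, the number of its boundary segments and the energy. By Theorem~\ref{thm:sheets}, every even crystalline energy on $\R^3$ admits a polygonal cycle for which no minimizer has finitely many faces.

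If $\varphi$ is smooth and uniformly convex, minimizers in $\R^3$ are smooth in the interior~\cite{SSA}. Allard~\cite{Al} showed that the usual monotonicity formula is special to linear images of area, which removes the standard proof that blow-ups are cones. Hardt and Simon~\cite{HS} pointed out that even in $\R^3$ the existence of a tangent cone at boundary points was unknown. Novack and Resende~\cite{NR} recently proved that a flat blow-up exists at every point of a differentiable boundary of multiplicity one. For comparison, Theorem~\ref{thm:cones} shows that at a vertex of the boundary the conclusion of the monotonicity argument fails, and not only its proof. This happens for every non-Euclidean norm, however close to a Euclidean one.

The proof starts from a calibration and chooses the boundary afterwards. Let $W$ be the dual unit ball of $\varphi$. We look for a vector field $z$, homogeneous of degree zero, such that $z(x)$ lies on the side of $\partial W$ that is lit from the direction $x$. If $W$ is a round ball, such a field has positive flux through spheres. If $W$ is not an ellipsoid, some shadow boundary of $W$ is not planar, and rapid oscillations produce a field with strictly negative divergence. The outer normals of $W$ along $z$ then describe a diffuse surface that crosses every ray at a constant logarithmic rate. Its boundary is conical, and it acts as a barrier for all minimizers with a nearby boundary.

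The construction gives no useful bound on the number of simplices, and in $\R^3$ several edges of $S$ meet at the vertex. The filling area conjecture itself, which motivates~\cite{Z}, is not addressed here.

Section~\ref{sec:currents} fixes the notation. Section~\ref{sec:cal} constructs the calibration, and Section~\ref{sec:bound} derives an upper bound from it. Section~\ref{sec:poly} passes to polyhedral boundaries and proves the three theorems. Finally, Section~\ref{sec:embedded} discusses embedded boundaries.

\section{Currents and energy}\label{sec:currents}

\subsection{Currents}

Throughout, $n\ge3$. We write $|\cdot|$ for the standard norm and for Lebesgue measure, $B_r$ for the open ball of radius $r$ about $0$, and $\Sph\coloneqq\partial B_1$.

The Hodge star identifies $(n-1)$-currents of locally finite mass with $\R^n$-valued Radon measures. In a ball, the cycles of finite mass are exactly the derivatives $Du$ of functions $u\in\BV$. For integral cycles, $u$ can be chosen integer valued. We refer to~\cite{AFP} for functions of bounded variation. The rescalings of such a measure $A$ are
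\[
A_r(E)\coloneqq r^{1-n}A(rE),\qquad\text{so that}\quad (Du)_r=D\bigl(u(r\,\cdot)\bigr).
\]
An \emph{integral cone} is a locally integral current with $A_r=A$ for all $r>0$. It is \emph{polyhedral} if it is a finite integer combination of oriented convex polyhedral cones with vertex $0$.

\subsection{Energy}

For a norm $\varphi$ on $\R^n$, put
\[
W\coloneqq\{z:z\cdot\nu\le\varphi(\nu)\text{ for all }\nu\},\qquad
\Phi(A;U)\coloneqq\int_U\varphi\Bigl(\frac{dA}{d|A|}\Bigr)\,d|A|.
\]
The convex body $W=-W$ is the Wulff shape. It is an ellipsoid if and only if $\varphi$ is Euclidean. In $\ell^n_\infty$, the mass of a flat piece is the largest measure of its coordinate projections~\cite[\S2.2]{Z}. Hence the mass of an integral $(n-1)$-current is its energy for $\varphi=\|\cdot\|_\infty$.

We say that $A$ is \emph{minimizing} in a ball $B$ if
\[
\Phi(A;B)\le\Phi(A-Df;B)
\]
for every $f\in\BV(B)$ with compact support in $B$. A cone is minimizing if this holds in every ball. Minimal fillings exist by compactness and lower semicontinuity, and minimal normal fillings are clearly minimizing in every ball. For integral fillings this is a standard consequence of the coarea formula; compare~\cite{F}.

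\begin{Lem}\label{lem:real}
An integral filling $T$ of least energy of an integral polyhedral $(n-2)$-cycle $S$ is minimizing in every ball.
\end{Lem}

\begin{proof}
Let $f\in\BV$ have compact support. For almost every $s\in(0,1)$, the current $T-D\lfloor f+s\rfloor$ is an integral filling of $S$. In a ball disjoint from $\spt S$, write $T=Du$ with $u$ integer valued. There $T-D\lfloor f+s\rfloor=-D\lfloor f-u+s\rfloor$, and the coarea formula for $f-u$ gives
\[
\int_0^1\Phi(T-D\lfloor f+s\rfloor;\,\cdot\,)\,ds=\Phi(T-Df;\,\cdot\,).
\]
None of these measures charges the $\cH^{n-1}$-null set $\spt S$. So the identity holds on $\R^n$, and $\Phi(T;\R^n)\le\Phi(T-Df;\R^n)$.
\end{proof}

The same proof applies to a locally integral current with boundary $\partial P$, where $P$ is a polyhedral cone. Thus it makes no difference in Theorem~\ref{thm:cones} whether the competitors are integral or normal.

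\section{Calibrations}\label{sec:cal}

The following statement is the only place where we use that $\varphi$ is not Euclidean.

\begin{Prop}\label{prop:cal}
Let $\varphi$ be non-Euclidean. There are a continuous map $z:\R^n\setminus\{0\}\to W$, homogeneous of degree $0$, a Borel map $\xi:\R^n\setminus\{0\}\to\R^n$, homogeneous of degree $-1$ and bounded on $\Sph$, and a constant $c>0$ such that
\begin{equation}\label{eq:cal}
z\cdot\xi=\varphi(\xi),\qquad x\cdot\xi(x)=1,\qquad \dv z\le-\frac c{|x|}.
\end{equation}
The last inequality holds in the sense of distributions on $\R^n$.
\end{Prop}

\subsection{The lit side of the Wulff shape}

For $y\in\Sph$, let $\pi_y$ be the orthogonal projection onto $y^\perp$, and let $\Omega_y$ be the relative interior of $\pi_y(W)$. The set $\cU\coloneqq\{(y,p):p\in\Omega_y\}$ is open in the tangent bundle of $\Sph$. On $\cU$ define
\begin{align*}
H(y,p)&\coloneqq\max\{t:p+ty\in W\},\\
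L(y,p)&\coloneqq\inf\sum_is_iH(y,p_i),
\end{align*}
where the infimum is over all finite convex combinations $p=\sum_is_ip_i$ with $p_i\in\Omega_y$. Thus $L(y,\cdot)$ is the convex envelope of the concave function $H(y,\cdot)$. Put $\ell(y)\coloneqq L(y,0)$.

The function $H$ is continuous, because the line $p+\R y$ meets the interior of $W$. The function $L$ is upper semicontinuous: for $(y',p')$ near $(y,p)$, use the points $p'+\pi_{y'}(p_i-p)$ in place of $p_i$. Choose $\rho,R>0$ with $\overline B_\rho\subset\operatorname{int}W\subset B_R$. Then $|L|\le R$, and convexity gives
\begin{equation}\label{eq:lip}
L(y,p)\le\ell(y)+C_0|p|\qquad\text{for }|p|\le\rho,\quad C_0\coloneqq2R/\rho.
\end{equation}
Since $W=-W$, we have $H(-y,p)=H(y,-p)$, and therefore $\ell(-y)=\ell(y)$.

We use the Blaschke--Kakutani theorem in the following form. \emph{If $n\ge3$ and every line through $0$ is the kernel of a linear projection mapping $W$ into itself, then $W$ is an ellipsoid.} Such a projection preserves every three-dimensional subspace containing its kernel, so this is the dual of Kakutani's theorem~\cite{Ka} applied in each of these subspaces. See also~\cite{IMN}.

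\begin{Lem}\label{lem:ell}
We have $\ell\le0$ almost everywhere on $\Sph$. If $\varphi$ is not Euclidean, then $\ell(y_0)<0$ for some $y_0\in\Sph$.
\end{Lem}

\begin{proof}
The norm $\varphi$ is differentiable almost everywhere. By Fubini's theorem, for almost every $y$ it is differentiable at some nonzero $\nu\in y^\perp$. There is then a unique $z_0\in W$ with $z_0\cdot\nu=\varphi(\nu)$. Put $p_0\coloneqq\pi_yz_0$, and for $0<t<1$ let
\[
z^\pm_t\coloneqq\pm tp_0+H(y,\pm tp_0)\,y\in W.
\]
Since $\pm z_t^\pm\cdot\nu=t\varphi(\nu)$, these points converge to $\pm z_0$ as $t\to1$. Hence
\[
2\ell(y)\le H(y,tp_0)+H(y,-tp_0)\longrightarrow z_0\cdot y-z_0\cdot y=0.
\]

Now suppose that $\ell(y)\ge0$, and let $a\in y^\perp$ be a subgradient of $L(y,\cdot)$ at $0$. Then $H(y,p)\ge a\cdot p$ on $\Omega_y$. Applying this to $\pm p$ gives
\[
-H(y,-p)\le a\cdot p\le H(y,p).
\]
The two bounds correspond to the endpoints of the segment $W\cap(p+\R y)$, so $p+(a\cdot p)y\in W$. Thus $x\mapsto\pi_yx+(a\cdot x)y$ is a projection with kernel $\R y$ that maps $W$ into itself. If $\ell\ge0$ everywhere, $W$ is therefore an ellipsoid.
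\end{proof}

\subsection{Correctors and laminates}

Gradients and divergences on $\Sph$ are intrinsic.

\begin{Lem}\label{lem:corr}
Let $f_k$ converge weakly$^*$ to zero in $L^\infty(\Sph)$, and let $\bar f_k$ be the mean of $f_k$. There are continuous tangent fields $Z_k\to0$ uniformly with $\dv Z_k=f_k-\bar f_k$. If $f_k$ is smooth, so is $Z_k$.
\end{Lem}

\begin{proof}
Take $Z_k\coloneqq\nabla q_k$, where $\Delta q_k=f_k-\bar f_k$ and $q_k$ has mean zero. The $q_k$ are bounded in $W^{2,p}$ for every finite $p$, hence precompact in $C^1$. Every limit is harmonic with mean zero, so it vanishes.
\end{proof}

The next lemma is the usual lamination of divergence-free fields, which goes back to Tartar~\cite{Ta}. It requires $d\ge2$, and we apply it with $d=n-1$.

\begin{Lem}\label{lem:lam}
Let $d\ge2$, let $\Omega\subset\R^d$ be open and convex, and let $p=\sum_is_ip_i$ be a finite convex combination of points of $\Omega$. Let $U\subset\R^d$ be bounded and open, and let $\tau>0$. There are a divergence-free field $Y\in C_c^\infty(U;\R^d)$ and disjoint open sets $U_i\subset U$ such that $p+Y$ takes values in $\Omega$, equals $p_i$ on $U_i$, and $|U_i|\ge(s_i-\tau)|U|$.
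\end{Lem}

\begin{proof}
For two points, rotate so that $p_1-p_2=ae_1$. Choose a smooth $1$-periodic function $h$ with $-s_1\le h'\le s_2$, such that $h'=s_2$ on an interval of length almost $s_1$ and $h'=-s_1$ on an interval of length almost $s_2$. Choose $\chi\in C_c^\infty(U;[0,1])$ equal to one on an open set of almost full measure in $U$. Put
\[
\psi\coloneqq\frac ak\,\chi(x)\,h(kx_2),\qquad Y\coloneqq(\partial_2\psi,-\partial_1\psi,0,\dots,0).
\]
Then $Y=a\chi h'(kx_2)e_1+O(1/k)$, with no error where $\chi$ is locally constant. For large $k$ this field has the required properties.

In general, write $p$ as a convex combination of $p_1$ and a convex combination $p'$ of the remaining points. Apply the case of two points, and then use induction in the open set where $p+Y=p'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cal}}

We first solve a relaxed inequality involving $L$, and then replace $L$ by $H$.

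\smallskip\noindent\emph{Step 1. There are $c>0$ and a smooth tangent field $\bar X$ with $|\bar X|\le\rho$ such that}
\begin{equation}\label{eq:relaxed}
\dv\bar X+(n-1)L(y,\bar X)<-3c\qquad\text{\emph{everywhere on }}\Sph.
\end{equation}
Take $y_0$ from Lemma~\ref{lem:ell}. Since $\ell$ is even and upper semicontinuous, $\ell\le\ell(y_0)/2<0$ on an open set $V$ containing $\pm y_0$. The function $\theta(y)\coloneqq y\cdot y_0$ has no critical points outside $V$. For $X_1\coloneqq e^{-M\theta}\nabla\theta$,
\[
\dv X_1+(n-1)C_0|X_1|=e^{-M\theta}\bigl(\Delta\theta-M|\nabla\theta|^2+(n-1)C_0|\nabla\theta|\bigr).
\]
Fix $M$ so large that this is negative on the compact set $\Sph\setminus V$. Put $X_0\coloneqq tX_1$ with $t>0$ small. Then $|X_0|\le\rho/2$, and since $\ell\le0$ almost everywhere, there is $c>0$ with
\[
G\coloneqq\dv X_0+(n-1)\bigl(\ell+C_0|X_0|\bigr)\le-4c\qquad\text{almost everywhere.}
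\]

It remains to remove the exceptional null set. The function $(G+4c)_+$ is bounded, upper semicontinuous and zero almost everywhere. It therefore has uniformly bounded smooth majorants $f_k$ that tend to zero in $L^1$. Let $Z_k$ be given by Lemma~\ref{lem:corr}. By~\eqref{eq:lip}, the field $\bar X\coloneqq X_0-Z_k$ satisfies
\[
\dv\bar X+(n-1)L(y,\bar X)\le G-f_k+\bar f_k+(n-1)C_0|Z_k|\le-4c+o(1)
\]
uniformly on $\Sph$. This gives~\eqref{eq:relaxed} for large $k$.

\smallskip\noindent\emph{Step 2. There is a continuous tangent field $X$ with graph in $\cU$ and $\dv X\in L^\infty$ such that}
\begin{equation}\label{eq:exact}
\dv X+(n-1)H(y,X)\le-c\qquad\text{\emph{almost everywhere on }}\Sph.
\end{equation}
Fix $y_1\in\Sph$ and choose volume-preserving coordinates near $y_1$. In these coordinates, tangent spaces are identified with $\R^{n-1}$ and the divergence is the standard one. By~\eqref{eq:relaxed}, the definition of $L$, the boundedness of $H$ and Lemma~\ref{lem:lam}, there is a smooth divergence-free field $Y$ with compact support in the unit cube such that $\bar X(y_1)+Y$ takes values in $\Omega_{y_1}$ and
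\[
\dv\bar X(y_1)+(n-1)\int_{(0,1)^{n-1}}H\bigl(y_1,\bar X(y_1)+Y\bigr)<-3c.
\]
For a coordinate cube $Q$, let $Y_Q$ be the composition of $Y$ with the homothety from $Q$ onto the unit cube. This field is again divergence-free, and it has the same compact range as $Y$. By continuity, $y_1$ has a neighborhood with the following property. For all coordinate cubes $Q$ in it, the graph of $\bar X+Y_Q$ over $Q$ lies in one compact subset of $\cU$, and the mean of
\[
\dv\bar X+(n-1)H(y,\bar X+Y_Q)
\]
over $Q$ is less than $-2c$.

Cover $\Sph$ by finitely many such neighborhoods. For each $k$, choose finitely many disjoint open cubes of diameter at most $1/k$, each a coordinate cube in one of these neighborhoods, that cover $\Sph$ up to measure $1/k$. Put $X_k\coloneqq\bar X+\sum_QY_Q$. The graphs of all $X_k$ lie in one compact subset of $\cU$, and $\dv X_k=\dv\bar X$. Hence the functions
\[
F_k\coloneqq\dv X_k+(n-1)H(y,X_k)
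\]
are uniformly bounded. Along a subsequence they converge weakly$^*$ to some $F$, and the bound on their means over the cubes gives $F\le-2c$.

Apply Lemma~\ref{lem:corr} to $F_k-F$, and put $X\coloneqq X_k-Z_k$. For large $k$ the graph of $X$ lies in $\cU$. Since $H$ is uniformly continuous near the compact set above,
\[
\dv X+(n-1)H(y,X)=F+o(1)
\]
in $L^\infty$. This gives~\eqref{eq:exact} for large $k$.

\smallskip\noindent\emph{Step 3.} For $r>0$ and $y\in\Sph$ define
\[
z(ry)\coloneqq X(y)+H\bigl(y,X(y)\bigr)\,y\in\partial W.
\]
In polar coordinates, $r\dv z=\dv X+(n-1)H(y,X)\le-c$ away from the origin. Since $z$ is bounded, the origin does not contribute to its distributional divergence.

The graph of $X$ is compact in $\cU$. So there is $\delta>0$ such that each line $X(y)+\R y$ contains the center $z'$ of a ball of radius $\delta$ in $W$. Write $z(y)=z'+ty$ with $0<t\le2R$. If $z(y)\cdot\nu=\varphi(\nu)$, then $z(y)\cdot\nu\ge z'\cdot\nu+\delta|\nu|$, and thus $y\cdot\nu\ge\delta|\nu|/(2R)$. Consequently
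\[
\{\nu:z(y)\cdot\nu=\varphi(\nu),\ y\cdot\nu=1\}
\]
is a nonempty compact convex set, bounded uniformly in $y$. Let $\xi(y)$ be its shortest element, which is a Borel function of $y$, and put $\xi(ry)\coloneqq\xi(y)/r$. Then~\eqref{eq:cal} holds.\qed

\section{An upper bound}\label{sec:bound}

Fix $z$, $\xi$ and $c$ as in Proposition~\ref{prop:cal}. The field $\xi$ is locally integrable, and we regard it as a measure, for which $\xi_r=\xi$. In this section $C$ denotes constants depending only on $n,\varphi,z,\xi$ and $c$.

\begin{Prop}\label{prop:bound}
There are constants $K,C_1\ge1$ with the following property. Let $0<\eps\le1$ and $w\in\BV(B_1)$ with $\int_{B_1}w_+\le1$. Suppose that
\begin{equation}\label{eq:almost}
\Phi(\xi+Dw;B_1)\le\Phi(\xi+Dw-Df;B_1)+\eps
\end{equation}
for all $f\in\BV(B_1)$ with compact support in $B_1$. Then
\[
\int_{B_{1/4}}(w-K)_+\le C_1\eps.
\]
\end{Prop}

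\begin{proof}
Let $s\in\R$ and $\eta\in C_c^\infty(B_1;[0,1])$, and put $v\coloneqq(w-s)_+$ and $E\coloneqq\{w>s\}$. We test~\eqref{eq:almost} with $f=\eta v$.

By the chain rule~\cite[Theorem~3.99]{AFP}, the absolutely continuous parts of the derivatives satisfy $\nabla v=\mathbf 1_E\nabla w$. The singular parts satisfy $D^sv=\vartheta D^sw$ for a Borel function $0\le\vartheta\le1$. So the singular part of $\xi+Dw-Df$ is $(1-\eta\vartheta)D^sw$. Its density is unchanged outside $E$, and on $E$ we have
\[
\varphi\bigl(\xi+(1-\eta)\nabla v-v\nabla\eta\bigr)\le(1-\eta)\varphi(\xi+\nabla v)+\eta\varphi(\xi)+v\varphi(\nabla\eta).
\]
Therefore
\begin{equation}\label{eq:test}
\int_E\eta\bigl(\varphi(\xi+\nabla v)-\varphi(\xi)\bigr)+\int\eta\,d\Phi(D^sv;\,\cdot\,)\le\int v\varphi(\nabla\eta)+\eps.
\end{equation}
We bound the left side from below in two ways. The triangle inequality gives
\begin{equation}\label{eq:cacc}
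\int\eta\,d|Dv|\le C\Bigl(\int v|\nabla\eta|+\int_E\eta|\xi|+\eps\Bigr).
\end{equation}
On the other hand, $z\in W$ and $z\cdot\xi=\varphi(\xi)$, so the left side of~\eqref{eq:test} is at least $\int\eta z\cdot dDv$. The mollifications of $z$ take values in $W$, converge to $z$ away from the $|Dv|$-null set $\{0\}$, and eventually have divergence at most $-c$ on $\spt\eta$. Integration by parts therefore shows that
\[
\int\eta z\cdot dDv\ge c\int\eta v-\int v\varphi(\nabla\eta).
\]
Hence
\begin{equation}\label{eq:interior}
\int\eta v\le C\Bigl(\int v|\nabla\eta|+\eps\Bigr).
\end{equation}

We apply De Giorgi's iteration to~\eqref{eq:cacc} on annuli, where $\xi$ is bounded. For $j\ge0$ and $K\ge1$ put
\begin{gather*}
A_j\coloneqq\{\tfrac14-2^{-j-3}<|x|<\tfrac12+2^{-j-3}\},\\
s_j\coloneqq K(1-2^{-j}),\qquad a_j\coloneqq\int_{A_j}(w-s_j)_+.
\end{gather*}
Take $s=s_{j+1}$, and choose $\eta\in C_c^\infty(A_j;[0,1])$ equal to one on $A_{j+1}$ with $|\nabla\eta|\le C2^j$. Then $|E\cap A_j|\le2^{j+1}a_j/K$, and~\eqref{eq:cacc} bounds the total variation of $\eta v$ by $C(2^ja_j+\eps)$. The inequalities of H\"older and Sobolev give
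\[
a_{j+1}\le\int\eta v\le C\Bigl(\frac{2^ja_j}K\Bigr)^{1/n}\bigl(2^ja_j+\eps\bigr).
\]
If $a_j\le4^{-nj}$ and $\eps\le4^{-nj}$, the right side is at most $2CK^{-1/n}4^{-nj}$. Fix $K$ so large that $2CK^{-1/n}\le4^{-n}$. Let $J$ be the largest integer with $\eps\le4^{-nJ}$. Since $a_0\le1$, induction gives $a_{J+1}\le4^{-n(J+1)}<\eps$. In particular,
\[
\int_{B_{1/2}\setminus B_{1/4}}(w-K)_+\le\eps.
\]
Now use~\eqref{eq:interior} with $s=K$ and a fixed $\eta\in C_c^\infty(B_{1/2};[0,1])$ equal to one on $B_{1/4}$.
\end{proof}

\section{Polyhedral boundaries}\label{sec:poly}

\subsection{Approximation}

By~\eqref{eq:cal}, the field
\[
\alpha\coloneqq\xi-\nabla\log|x|
\]
is homogeneous of degree $-1$, bounded on $\Sph$, and orthogonal to $x$. Up to a derivative and a small error, such a field is a multiple of a polyhedral cone.

\begin{Lem}\label{lem:approx}
For every $\eps>0$ there are an integer $N\ge1$, an integral polyhedral cone $P$, a function $g\in\BV_{\mathrm{loc}}(\R^n)$ homogeneous of degree $0$ with $|g|\le1$, and a measure $\beta$ with $\beta_r=\beta$ for all $r>0$, such that
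\begin{equation}\label{eq:approx}
P/N=\alpha+\beta+Dg,\qquad\Phi(\beta;B_1)<\eps/2.
\end{equation}
\end{Lem}

\begin{proof}
Divide the facets of $[-1,1]^n$ into small congruent cubes, and let $Q$ range over the open cones over them. Consider a small cube in a facet $\{x_i=\pm1\}$. Let $a_Q\in e_i^\perp$ be the mean over this cube of the component of $\alpha$ parallel to the facet. On $Q$ put
\[
h_Q(x)\coloneqq\frac{a_Q\cdot x}{|x_i|},\qquad\alpha'\coloneqq\nabla h_Q.
\]
Both $\alpha$ and $\alpha'$ are homogeneous of degree $-1$ and orthogonal to $x$. They are thus determined by their components parallel to the facets, and for $\alpha'$ these are the vectors $a_Q$. Hence $\alpha'\to\alpha$ in $L^1(B_1)$ as the subdivision becomes finer. Fix a subdivision with $\Phi(\alpha'-\alpha;B_1)<\eps/4$, and put
\[
P\coloneqq\sum_Q\bigl(D\lfloor Nh_Q\rfloor\bigr)\res Q,\qquad
g\coloneqq\sum_Q\mathbf 1_Q\Bigl(\frac{\lfloor Nh_Q\rfloor}N-h_Q\Bigr).
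\]
Each $h_Q$ is bounded on $Q$. Unless it vanishes, its level sets lie in hyperplanes through $0$. So $P$ is an integral polyhedral cone. Moreover $|g|\le1/N$, and $Dg=P/N-\alpha'+\gamma$, where $\gamma$ is the jump of $g$ across the boundaries of the cones $Q$. The mass of $\gamma$ in $B_1$ is $O(1/N)$. For large $N$, the measure $\beta\coloneqq\alpha'-\alpha-\gamma$ satisfies~\eqref{eq:approx}. It is invariant under rescaling because $P$, $\alpha$ and $Dg$ are.
\end{proof}

\subsection{The logarithmic estimate}

\begin{Thm}\label{thm:log}
Let $\varphi$ be a non-Euclidean norm on $\R^n$, $n\ge3$. There are an integral polyhedral cone $P$ and $\kappa>0$ with the following property. If $u\in\BV(B_1)$ and $P+Du$ is minimizing in $B_1$, then
\begin{equation}\label{eq:log}
\sup_{0<r\le1}\ \int_{B_1}\Bigl(u(rx)+\kappa\log\frac1r\Bigr)_+dx<\infty.
\end{equation}
\end{Thm}

\begin{proof}
With $K$ and $C_1$ from Proposition~\ref{prop:bound}, put
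\[
\lambda\coloneqq e^{-K-1}<\tfrac14,\qquad\eps\coloneqq\lambda^n/C_1.
\]
Take $N,P,g,\beta$ from Lemma~\ref{lem:approx} for this $\eps$. Given $u$, define
\[
w\coloneqq u/N+g-\log|x|\in\BV(B_1).
\]
By~\eqref{eq:approx}, $(P+Du)/N=\xi+\beta+Dw$. Choose $s\ge0$ with $\int_{B_1}(w-s)_+\le1$, and put
\[
w_j(x)\coloneqq w(\lambda^jx)-s-jK.
\]
Since $\xi$ and $\beta$ are invariant under rescaling, $\xi+\beta+Dw_j$ is minimizing in $B_1$ for every $j\ge0$. Removing $\beta$ changes the energy of this measure and of each competitor by less than $\eps/2$. So every $w_j$ satisfies~\eqref{eq:almost}. If $\int_{B_1}(w_j)_+\le1$, Proposition~\ref{prop:bound} gives
\[
\int_{B_1}(w_{j+1})_+=\lambda^{-n}\int_{B_\lambda}(w_j-K)_+\le\lambda^{-n}C_1\eps=1.
\]
By induction, $\int_{B_1}(w_j)_+\le1$ for all $j$. For $x\in B_1$ we have
\[
u(\lambda^jx)/N=w(\lambda^jx)-g(x)+\log|x|-j(K+1)\le w_j(x)+s+1-j.
\]
Thus $\lambda^{-nj}\int_{B_{\lambda^j}}(u+Nj)_+$ is bounded in $j$. Put $\kappa\coloneqq N/(K+1)$. For $\lambda^{j+1}<r\le\lambda^j$ we have $\kappa\log(1/r)\le N(j+1)$, and~\eqref{eq:log} follows.
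\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:sheets}]
Take $P$ from Theorem~\ref{thm:log}, and put
\begin{equation}\label{eq:cycle}
P_0\coloneqq P\res[-1,1]^n,\qquad S\coloneqq\partial P_0.
\end{equation}
The chain $P_0$ is a finite sum of oriented simplices with vertex $0$. Let $T$ be a minimal filling of $S$. In $B_1$ it has the form $P+Du$, and it is minimizing there by Lemma~\ref{lem:real}. By~\eqref{eq:log}, $u(r\,\cdot)\to-\infty$ in measure on $B_1$ as $r\to0$. Hence there are $r_j\to0$ such that $u(r_jx)\to-\infty$ for almost every $x\in B_1$.

We may assume that $u$ is locally constant on $B_1\setminus(\spt T\cup\spt P)$. Let $x\notin\spt P$, so that $tx\notin\spt P$ for all $t>0$. If a segment $\{tx:0<t<\delta\}$ misses $\spt T$, then $u(r_jx)$ is eventually constant. This is possible only for a null set of points $x$.
\end{proof}

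\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Let $\varphi$ be non-Euclidean, take $P$ from Theorem~\ref{thm:log}, and suppose that $T$ is a minimizing integral cone with boundary $\partial P$. Write $T=P+Du$ with $u$ integer valued. Since $T$ and $P$ are cones, $u(r\,\cdot)-u$ is an integer constant for every $r>0$. It depends continuously on $r$, so it vanishes. Then $u$ is homogeneous of degree zero, which contradicts~\eqref{eq:log}.

The converse is classical. After a linear change of coordinates, $\Phi$ is a multiple of area. Given $P$, take an area minimizing filling of $\partial(P\res[-1,1]^n)$. Radial deformations preserve $\partial P$, so the monotonicity formula holds at the origin. The usual blow-up argument then yields a minimizing cone with boundary $\partial P$; see~\cite{Br} and~\cite[\S\S17, 35]{Si}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Apply Theorem~\ref{thm:sheets} to the maximum norm on $\R^{m+1}$, and regard the resulting cycle $S$ as a cycle in $\ell^{m+1}_\infty\times\{0\}\subset\ell^n_\infty$. The coordinate projection $\pi$ onto this subspace fixes $S$ and does not increase mass. So if $T$ is a mass minimizing integral filling in $\ell^n_\infty$, then $\pi_\#T$ is one in $\ell^{m+1}_\infty$.

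If $T$ were supported in an $m$-dimensional semialgebraic set, then $\pi_\#T$ would be supported in a semialgebraic subset of $\R^{m+1}$ of dimension at most $m$. Almost every ray from $0$ meets such a set in finitely many points, contrary to Theorem~\ref{thm:sheets}.
\end{proof}

\begin{Rem}
Theorem~\ref{thm:max} holds with the same proof for every Finsler volume whose density in codimension one is convex, such as Hausdorff measure or the Holmes--Thompson volume. We only have to check that the associated norm $\varphi$ on the normals of $\ell^{m+1}_\infty$ is not Euclidean. The hyperplanes with normals $e_1$ and $e_1+e_2$ both project isometrically onto the last $m$ coordinates, so $\varphi(e_1)=\varphi(e_1+e_2)$. No Euclidean norm that is invariant under changes of sign of the coordinates has this property.
\end{Rem}

\section{On embedded boundaries}\label{sec:embedded}

In $\ell^4_\infty$, the cycle in Theorem~\ref{thm:sheets} can be taken to be an embedded closed polyhedral surface of multiplicity one. Indeed, the proof of Theorem~\ref{thm:log} uses only~\eqref{eq:approx}, which remains valid if a polyhedral cone of small energy in $B_1$ is added to $P$. For $n=4$, the boundary $\partial P$ is the cone over a polygonal $1$-cycle in the three-sphere $\partial[-1,1]^4$. Join its loops by arcs traversed in both directions, and perturb the result to a simple closed polygon $\Gamma$. This changes the $1$-cycle by the boundary of a chain of arbitrarily small area, whose cone we add to $P$. The cone over $\Gamma$ from $0$, together with a polyhedral Seifert surface of $\Gamma$ in $\partial[-1,1]^4$, is the required surface.

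In $\R^3$ the vertex cannot be removed in this way. Nevertheless, it controls the complexity of minimizers for nearby simple polygons.

\begin{Cor}\label{cor:polygons}
Let $\varphi$ be a crystalline norm on $\R^3$, for example the maximum norm. There is an integer $q$ with the following property. For every $M$, there is a simple closed polygon with $3q$ edges, no minimal integral filling of which is a sum of at most $M$ oriented triangles.
\end{Cor}

\begin{proof}
Write the chain $P_0$ in~\eqref{eq:cycle} as a sum of $q$ oriented triangles with vertex $0$. Traversing their boundaries in succession represents $S$ as a closed polygon with $3q$ edges. Move its vertices into general position to obtain simple closed polygons $S_k$ converging to $S$. Let $P_k$ be the cone over $S_k$ from $0$. Then $P_k\to P_0$ weakly. Also $S_k-S$ bounds a chain whose energy tends to zero, so the least filling energies of the $S_k$ converge to that of $S$.

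Suppose that each $S_k$ has a minimal filling $T_k$ that is a sum of at most $M$ oriented triangles. Write $T_k=P_k+Du_k$, where $u_k$ is integer valued with compact support. A generic ray crosses each triangle at most once, so $|u_k|\le M+3q$. The total variations of the $u_k$ are bounded as well. Hence a subsequence converges in $L^1_{\mathrm{loc}}$ to a bounded integer valued function $u$. By lower semicontinuity, $P_0+Du$ is a minimal filling of $S$. This contradicts~\eqref{eq:log}.
\end{proof}

For an individual simple polygon our method gives no obstruction, since the two edges at each vertex bound a flat minimizing sector.

\begin{Que}
Does every simple closed polygon in $\ell^3_\infty$ bound a polyhedral chain of least mass among integral currents?
\end{Que}

\end{document}
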